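\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\perf}{\mathsf{Perf}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\D}{\mathsf D}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\gfm}{\mathsf{gFM}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\sq}{\mathbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
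\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier-Mukai Loci of Arbitrary Schemes and Valuative Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito glued the smooth projective varieties $X$ with $\perf X\simeq\T$ into a smooth scheme of dimension $\dim X$, the Fourier-Mukai locus of $\T$. We extend this theorem to all quasi-compact and quasi-separated schemes over an arbitrary commutative ring. They glue, nilpotents included, into a scheme which depends only on the triangulated category $\T$, and this scheme is smooth as soon as one of them is smooth and separated. The dimension formula holds without any hypothesis for the valuative dimension. It fails for the Krull dimension: we construct derived equivalent schemes of Krull dimensions four and five. We also determine when Ito's locus is of finite type, and we disprove his conjecture on Serre-geometric loci.
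\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Background}
A point $x$ of a quasi-compact and quasi-separated (qcqs) scheme $X$ determines the thick subcategory $\cS_X(x)\subset\perf X$ of perfect complexes vanishing at $x$. These subcategories form the \textbf{tt-spectrum} of Balmer \cite{Bal10}. Thus every equivalence $\perf X\simeq\T$ places a copy of $X$ among the thick subcategories of $\T$. For noetherian $X$, the copy lies in Matsui's triangular spectrum $\spec_\vartriangle\T$ \cite{Mat21}. Ito studied how the various copies fit together, and his main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Ito23}}]\label{ito}
Work over an algebraically closed field of characteristic $0$, and let $\T\simeq\perf X$ for a smooth projective variety $X$. The copies of all smooth projective varieties $Y$ with $\perf Y\simeq\T$ form an open cover of a smooth scheme $\spec^{\mathsf{FM}}\T$, locally of finite type and of Krull dimension $\dim X$.
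\end{theorem}

Ito and Matsui \cite{IM24} identified this scheme with an open ringed subspace of $\spec_\vartriangle\T$. Matsukawa \cite{Mtk25a} proved that the copy of any noetherian scheme is open there (see also \cite{Ito25}). Matsui's sheaf only recovers the reduced structure of such a copy, and the finer sheaf of \cite{Mtk25a} uses an $\infty$-categorical enhancement. As for the other two assertions of Theorem \ref{ito}, singular projective partners were studied in \cite{HLS09}. Guisado Villalgordo and Lank \cite{GL26} proved the invariance of smoothness when both partners are proper and flat over a noetherian base, and Lank \cite{Lan26} proved the invariance of the Krull dimension in a noetherian setting.

Balmer's reconstruction needs no finiteness assumption beyond qcqs. The purpose of this paper is to find the correct form of Theorem \ref{ito} in that generality.

\subsection*{Overview}
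\subsubsection*{Fourier-Mukai loci}
Let $k$ be any commutative ring and let $\T$ be a $k$-linear triangulated category. We call a qcqs $k$-scheme $X$ with $\perf X\simeq\T$ a \textbf{partner} of $\T$. The union $\spc^\gfm\T$ of all copies of all partners is the \textbf{general Fourier-Mukai locus}. We write $\dim_v$ for Jaffard's valuative dimension (Definition \ref{dimv}), which equals the Krull dimension on locally noetherian schemes.

\begin{theorem}[Theorems \ref{gluing}, \ref{dimension}, \ref{smooth} and \ref{noeth}]\label{main}
Let $X$ be a partner of $\T$.
\begin{enumerate}
\item The space $\spc^\gfm\T$ underlies a $k$-scheme $\spec^\gfm\T$, determined by the triangulated category $\T$, such that every equivalence $\perf Y\simeq\T$ induces an open immersion $Y\hookrightarrow\spec^\gfm\T$.
\item We have $\dim_v\spec^\gfm\T=\dim_vX$. In particular, the valuative dimension is a derived invariant of qcqs schemes.
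\item If $X$ is smooth and separated over $k$, then $\spec^\gfm\T$ is smooth over $k$.
\item If $X$ has an ample line bundle, then $\spec^\gfm\T$ is not noetherian unless it equals $X$. In the setting of Theorem \ref{ito}, the same holds for $\spec^{\mathsf{FM}}\T$.
\end{enumerate}
\end{theorem}

Ito's scheme is an open subscheme of $\spec^\gfm\T$, so (i)--(iii) contain Theorem \ref{ito}. Part (iv) says exactly when ``locally of finite type'' can be strengthened to ``of finite type'' there. In (ii) and (iii), nothing is assumed about the partners other than $X$.

The main work is in (ii), whose new content is the non-noetherian case. Classically, one compares dimensions by comparing the two adjoints of a Fourier-Mukai equivalence (cf.\ \cite{Huy06,HLS09}). In our setting there is no dualizing complex and the kernel need not be coherent. We instead show that, after tensoring with a Koszul complex, the kernel is locally perfect over an affine space over either factor. This gives a depth formula at each point of its support (Theorem \ref{depth}), which we combine with a valuative criterion (Lemma \ref{valuative}).

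\subsubsection*{Limits of the construction}
One would like (ii) to hold for the Krull dimension, as in Theorem \ref{ito}. This is false, even for separated schemes.

\begin{theorem}[Theorem \ref{example}]
There are quasi-compact separated $\mathbb C$-schemes $X$ and $Y$ with $\perf X\simeq\perf Y$, $\dim X=5$ and $\dim Y=4$.
\end{theorem}

One would also like to describe the locus without mentioning schemes. Ito's conjectures comparing it with the Serre invariant locus were disproved by Hirano and Ouchi \cite{HO24} (see also \cite{Mtk25b}). His weakest conjecture \cite[Conjecture 1.8]{Ito23} asserts that the union $\spc^{\mathsf{pFM}}\T$ of the copies of smooth proper varieties equals the Serre-geometric locus $\spc^{\mathsf{SG}}\T$ (Definition \ref{sgdef}). We show that it fails, even if all partners are allowed.

\begin{theorem}[Theorem \ref{sg}]
For a general complex hypersurface $X\subset\bP^2\times\bP^2$ of bidegree $(3,3)$, we have $\spc^{\mathsf{SG}}\perf X\not\subset\spc^\gfm\perf X$.
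\end{theorem}

We leave two questions open. We do not know whether separatedness is needed in Theorem \ref{main} (iii), or whether every connected projective open subscheme of $\spec^{\mathsf{FM}}\T$ is a partner.

\section{Preliminaries}
We fix a commutative ring $k$. Schemes are over $k$ unless stated otherwise. Triangulated categories are $k$-linear, as are the functors between them, and $\T$ is essentially small.

\begin{notation}\
\begin{enumerate}
\item The set $\Th\T$ of thick subcategories of $\T$ carries the topology with basic open sets $U(E)=\{\cI\mid E\in\cI\}$ for $E\in\T$. We write $\langle-\rangle$ for the thick closure and $(-)^\natural$ for the idempotent completion.
\item We write $\D(X)$ for the stable $\infty$-category of complexes with quasi-coherent cohomology, and $\kappa(x)$ for a residue field. The lowest and highest degrees of non-zero cohomology of a complex $M$ are $\inf M$ and $\sup M$.
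\item Functors on complexes, tensor products and products of schemes are derived. Thus $X\times Y$ is a derived scheme, with the same underlying space as the usual product over $k$. For a $k$-algebra $R$, put $X_R=X\times\spec R$.
\end{enumerate}
\end{notation}

We use the following foundational results.

\begin{theorem}\label{facts}
Let $X$ be a qcqs scheme.
\begin{enumerate}
\item \textup{(\cite{Tho97,Bal10})} The map $\cS_X$ is a homeomorphism from $X$ onto the subspace of prime $\otimes$-ideals in $\Th\perf X$. A perfect complex belongs to a thick $\otimes$-ideal $\cI$ if and only if its support is contained in $\bigcup_{G\in\cI}\supp G$.
\item \textup{(\cite{TT90}, \cite[Theorem 6.8]{Rou08})} For a quasi-compact open $U\subset X$, the subcategory $\perf_{X\setminus U}X$ of complexes vanishing on $U$ is of the form $\langle E\rangle$, and $(\perf X/\langle E\rangle)^\natural\simeq\perf U$.
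\item \textup{(\cite[Theorem B]{CNS22})} The category $\perf X$ has a unique $k$-linear enhancement.
\item \textup{(\cite{Toe07,Toe12}, \cite[\S\S9.4, 9.6]{Lur18})} Let $W,W'$ be qcqs derived schemes. Then $\D(W)$ is compactly generated, its compact objects are the perfect complexes, and every closed subset with quasi-compact complement is the support of a perfect complex. Moreover, $\D(W\times W')\simeq\D(W)\otimes_k\D(W')$, and integral transforms identify this category with that of colimit preserving $k$-linear functors $\D(W)\to\D(W')$.
\end{enumerate}
\end{theorem}

Over non-noetherian rings, depth has to be measured by Koszul complexes.

\begin{definition}
Let $C$ be a derived ring such that $H^0(C)$ is local with maximal ideal $\mathfrak m$, and let $M$ be a $C$-module. For a finite sequence $\sq c$ in $\mathfrak m$, of length $|\sq c|$, let $K(\sq c;M)$ be the iterated cone of the multiplications by the members of $\sq c$. Put
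\[
\delta(\sq c;M)=|\sq c|+\inf K(\sq c;M),\qquad \dep M=\sup_{\sq c}\delta(\sq c;M).
\]
We use the notation $K(\sq c;M)$ over non-local rings as well.
\end{definition}

\begin{lemma}\label{depthfacts}\
\begin{enumerate}
\item Adjoining an element to $\sq c$ does not decrease $\delta(\sq c;M)$. It leaves $\delta(\sq c;M)$ unchanged if the element acts nilpotently on the cohomology of $K(\sq c;M)$, for instance if it lies in the ideal $(\sq c)$. Also, $\dep K(\sq c;M)=\dep M-|\sq c|$.
\item Every ordinary local ring $B$ satisfies $0\le\dep B\le\dim B$.
\item Let $B$ be an ordinary local ring with residue field $\kappa$, and let $S$ be the local ring of $\bA^N_B$ at a point $z$ of the closed fibre. Then $\dep S=\dep B+N-\trdeg_\kappa\kappa(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the long exact sequence of a cone. Part (ii) is the inequality between Koszul grade and height \cite{HM07,AT09}. For (iii), the ring $S/\mathfrak m_BS$ is regular of dimension $N-\trdeg_\kappa\kappa(z)$. Let $\sq u$ lift a regular system of parameters. By \cite[11.3.8]{EGA}, $\sq u$ is a regular sequence and $S/(\sq u)$ is faithfully flat over $B$. Hence $\delta(\sq b,\sq u;S)=\delta(\sq b;B)+|\sq u|$ for every sequence $\sq b$ in $\mathfrak m_B$. Each finite subset of $\mathfrak m_S$ lies in some ideal $(\sq b,\sq u)$, so we conclude by (i).
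\end{proof}

\begin{definition}[\cite{Jaf60}]\label{dimv}
Given $\spec K\to X$ with $K$ a field, we say that a valuation ring $R$ of $K$ \textbf{has a center} on $X$ if the morphism extends to $\spec R$. The \textbf{valuative dimension} $\dim_vX$ is the supremum of $\dim R$ over all $x\in X$ and all valuation rings $R$ of $\kappa(x)$ having a center on $X$.
\end{definition}

\begin{remark}\label{valfacts}
The valuative dimension of a scheme is the supremum of those of the members of any open cover. We also recall the following from \cite{Jaf60,Gil72}.
\begin{enumerate}
\item If $L/K$ has finite transcendence degree $e$, every extension to $L$ of a valuation ring $R$ of $K$ has dimension at most $\dim R+e$, and some extension attains this bound.
\item A local ring $A$ with $\dim A\ge m$ has a quotient domain which is dominated by a valuation ring of its fraction field of dimension at least $m$.
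\item We have $\dim X\le\dim_vX$, with equality if $X$ is locally noetherian.
\end{enumerate}
\end{remark}

\section{Gluing the tt-spectra of all partners}
\begin{definition}
Let $X$ be a qcqs scheme and let $\eta:\perf X\simeq\T$ be a triangulated equivalence. We identify the space $X$ with $\{\eta(\cS_X(x))\mid x\in X\}\subset\Th\T$ and call it a \textbf{copy} of $X$. The \textbf{general Fourier-Mukai locus} $\spc^\gfm\T$ is the union of all copies, with the subspace topology.
\end{definition}

Call a proper thick subcategory \textbf{quasi-prime} if it is not the intersection of two strictly larger thick subcategories. This notion is taken from Matsukawa \cite{Mtk25a}, and the next proof adapts his openness argument.

\begin{lemma}\label{open}
The subcategories $\cS_X(x)$ are exactly the quasi-prime thick subcategories of $\perf X$ which are $\otimes$-ideals. Every copy of $X$ is open in $\spc^\gfm\T$.
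\end{lemma}
\begin{proof}
Let $U\subset X$ be an affine open and write $\perf_{X\setminus U}X=\langle E\rangle$. A thick subcategory containing $E$ is the preimage of a thick subcategory of $\perf U=\langle\cO_U\rangle$, so it is a $\otimes$-ideal. In particular, any thick subcategory containing some $\cS_X(x)$ is a $\otimes$-ideal. If two of them contain objects $F$ and $G$ not vanishing at $x$, their intersection contains $F\otimes G\notin\cS_X(x)$. Hence $\cS_X(x)$ is quasi-prime.

Conversely, let $\cI$ be a quasi-prime $\otimes$-ideal and let $F\otimes G\in\cI$. By Theorem \ref{facts} (i), the $\otimes$-ideals generated by $\cI,F$ and by $\cI,G$ intersect in $\cI$. So one of them is $\cI$, and $\cI$ is a prime $\otimes$-ideal.

It follows that all points of $\spc^\gfm\T$ are quasi-prime, and then that $U(\eta(E))\cap\spc^\gfm\T=U$.
\end{proof}

To recover functions, including nilpotent ones, we use the center $Z(-)$, the ring of endomorphisms of the identity functor commuting with the shift.

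\begin{definition}
An object $L$ of a triangulated category is a \textbf{line object} if $\langle L\rangle$ is the whole category, $\Hom(L,L[i])=0$ for $i\ne0$, and $\End L$ is commutative. For an open $W\subset\spc^\gfm\T$, put $\T(W)=(\T/\bigcap_{\cI\in W}\cI)^\natural$. Let $\overline Z(W)$ be the quotient of $Z(\T(W))$ by the ideal of elements vanishing on all line objects.
\end{definition}

The following is a form of the description of tilting complexes over commutative rings in \cite{Yek99,RZ03}.

\begin{lemma}\label{line}
Let $A$ be a commutative ring. If $z\in Z(\perf A)$ acts on $A$ as $a\in A$, then it acts as $a$ on every line object.
\end{lemma}
\begin{proof}
Let $L$ be a line object. Over a local ring of $A$, it remains a line object and is represented by a non-zero minimal free complex, with extreme terms in degrees $i\le j$. By Nakayama's lemma, $H^{j-i}(L^\vee\otimes L)\neq0$, so $i=j$. The rank is one because the endomorphism ring is commutative. Thus $L$ is locally a shifted line bundle, hence a summand of a finite sum of shifts of $A$. The claim follows by naturality.
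\end{proof}

\begin{theorem}\label{gluing}
There is a $k$-scheme $\spec^\gfm\T$ with underlying space $\spc^\gfm\T$ in which every copy of every partner is an open subscheme. Its ring of functions on an affine open $W$ of any copy is $\overline Z(W)$. In particular, triangulated equivalences induce isomorphisms of these schemes.
\end{theorem}
\begin{proof}
For a quasi-compact open $W$ of a copy $X$, the equivalence $\eta$ induces $\perf(W,\cO_X|_W)\simeq\T(W)$, compatibly with restriction. If $W$ is affine, then $\cO_X|_W$ is a line object, and Lemma \ref{line} shows that $\cO_X(W)\to\overline Z(W)$ is an isomorphism.

Let $X$ and $Y$ be two copies. We claim that the open sets which are affine in both form a basis of $X\cap Y$. Given $w\in X\cap Y$, choose an arbitrarily small neighborhood $U\subset X\cap Y$ which is affine in $X$, a neighborhood $V\subset U$ which is affine in $Y$, and $a\in\cO_X(U)$ with $w\in D(a)\subset V$. The function $a$ gives $z\in Z(\T(V))$, which acts on $\cO_Y|_V$ as some $b\in\cO_Y(V)$. A point $\cI\in V$ lies in $D(a)$ if and only if $z$ is invertible on all objects of $(\T/\cI)^\natural$. This can be tested on the generator $\cO_Y|_V$. Hence $D(a)=D(b)$, which proves the claim.

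For $W$ in this basis, we get $\cO_X(W)\cong\overline Z(W)\cong\cO_Y(W)$. By Lemma \ref{line}, two functions correspond exactly when they act equally on the line object $\cO_X|_W$. This condition is preserved by restriction, so we obtain an isomorphism $\cO_X|_{X\cap Y}\cong\cO_Y|_{X\cap Y}$. In particular, both structures have the same affine opens. On an affine open $W$ of a triple intersection, all the isomorphisms pass through $\overline Z(W)$. So the cocycle condition holds, and the sheaves glue.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{ito}, the open subscheme covered by the smooth projective varieties is $\spec^{\mathsf{FM}}\T$, because a morphism of varieties is determined by its values on closed points.
\end{remark}

\section{The support of a Fourier-Mukai kernel}
In this section, $X$ and $Y$ are two partners of $\T$.

\begin{construction}\label{kernels}
By Theorem \ref{facts} (iii) and (iv), there are $\cP,\cQ\in\D(X\times Y)$ such that the transform with kernel $\cP$ from $X$ to $Y$ and the transform with kernel $\cQ$ from $Y$ to $X$ are inverse equivalences. Transposing the two convolution identities, we see that the same holds with both directions reversed. So we may exchange $X$ with $Y$, and independently $\cP$ with $\cQ$. Put
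\[
\Sigma=\{\sigma\in X\times Y\mid\cP\otimes\kappa(\sigma)\neq0\}.
\]
For a $k$-algebra $R$, the kernels give $R$-linear equivalences $\Phi_\cP,\Phi_\cQ:\D(X_R)\to\D(Y_R)$. They preserve compact objects, that is, perfect complexes. For perfect $G$ and any $F\in\D(Y_R)$, we have
\[
\RHom(\Phi_\cP G,F)\cong\RHom(G,\Phi_\cP^{-1}F)\cong\RG((X\times Y)_R,G^\vee\otimes\cQ\otimes F)\cong\RG(Y_R,\Phi_\cQ(G^\vee)\otimes F).
\]
By the Yoneda lemma,
\begin{equation}\label{dual}
\Phi_\cP(G)^\vee\cong\Phi_\cQ(G^\vee).
\end{equation}
\end{construction}

\subsection{Local finiteness}
Finiteness properties of a kernel can be detected by applying it to perfect complexes; compare \cite{BNP17} for spaces of finite presentation. We will apply it to Koszul complexes of graphs.

\begin{definition}
A \textbf{chart} of $X$ consists of an affine open $U=\spec A$ and sequences $\sq a=(a_1,\dots,a_r)$ and $\sq f=(f_1,\dots,f_N)$ in $A$ such that the subset $V(\sq a,\sq t-\sq f)\subset U\times\bA^N$ is closed in $X\times\bA^N$. Here $\sq t$ denotes the coordinates of $\bA^N$. Adjoining elements to $\sq f$ yields another chart.
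\end{definition}

\begin{lemma}\label{charts}
Every point of $X$ lies in $V(\sq a)$ for some chart. For every non-zero $E\in\D(X)$, there is a chart with $K(\sq a;E|_U)\ne0$.
\end{lemma}
\begin{proof}
By \cite[Theorem C.9]{TT90}, there is an affine morphism $\pi:X\to T$ to a scheme of finite type over $\mathbb Z$. Fix a finite affine open cover $\{T_i\}$ of $T$ and a point $\tau\in T$ with closure $Z$. Choose an affine neighborhood $U_0$ of $\tau$ inside all those $T_i$ which contain $\tau$. Let $\sq a$ generate the ideal of $Z\cap U_0$, and let $\sq f$ generate the ring $\cO(U_0)$.

The map $\sq f:Z\cap U_0\to\bA^N_{\mathbb Z}$ is a closed immersion. If $\tau\in T_i$, its graph is closed in $\bA^N_{T_i}$, since $T_i$ is separated. If $\tau\notin T_i$, the graph does not meet $\bA^N_{T_i}$. Hence $(\pi^{-1}U_0,\sq a,\sq f)$ is a chart, and $V(\sq a)\supset\pi^{-1}(\tau)$. For the second claim, choose $\tau$ with $\pi_*E\otimes\kappa(\tau)\ne0$. Such a point exists because $\pi_*E\neq0$ and $T$ is noetherian \cite[Lemma 2.12]{Nee92}.
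\end{proof}

\begin{notation}\label{local}
Fix a chart of $X$ and an affine open $V=\spec B\subset Y$. Put $C=A\otimes_kB$, a $B[\sq t]$-algebra via $\sq t\mapsto\sq f$, and consider the $C$-modules
\[
P=K(\sq a;\cP|_{U\times V}),\qquad Q=K(\sq a;\cQ|_{U\times V}).
\]
\end{notation}

\begin{lemma}\label{perfect}\
\begin{enumerate}
\item Over $B[\sq t]$, the complexes $P$ and $Q$ are perfect, and $P^\vee\cong Q[-r-N]$.
\item For $z\in\spec B[\sq t]$, the support of the $H^0(C)$-module $H^*(P\otimes_{B[\sq t]}\kappa(z))$ within the fibre over $z$ consists of the points of $\Sigma$ lying over $z$ and over $V(\sq a)$. These points are finite in number, and their residue fields are finite over $\kappa(z)$.
\item Both projections $\Sigma\to X$ and $\Sigma\to Y$ are surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Koszul complex of $(\sq a,\sq t-\sq f)$ on $U\times\bA^N$ has support closed in $X\times\bA^N$. So its direct image $G$ on $X\times\bA^N$ is perfect, and $G^\vee\cong G[-r-N]$. The sections of $\Phi_\cP G$ and $\Phi_\cQ G$ over $V\times\bA^N$ are $P$ and $Q$. Now apply \eqref{dual} with $R=k[\sq t]$.

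(ii) By (i), the module is finite dimensional over $\kappa(z)$. So it is supported at finitely many points of the fibre, with residue fields finite over $\kappa(z)$. Nakayama's lemma, applied to the top cohomology of a localization, shows that a point $\sigma$ over $z$ is among them if and only if $P\otimes_C\kappa(\sigma)\ne0$. This complex is zero if $\sigma$ does not lie over $V(\sq a)$. Otherwise it is $\bigoplus_i\bigwedge^i\kappa(\sigma)^r\otimes(\cP\otimes\kappa(\sigma))[i]$.

(iii) Let $y\in V$. The transform with kernel $\cP$ sends the direct image of $\kappa(y)$ to a non-zero object of $\D(X)$. By Lemma \ref{charts}, some chart has $P\otimes_B\kappa(y)\neq0$. This perfect complex over $\kappa(y)[\sq t]$ has a non-zero fibre, so (ii) gives a point of $\Sigma$ over $y$. The other projection is surjective by symmetry.
\end{proof}

\subsection{Depth and valuations}
\begin{theorem}\label{depth}
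Let $\sigma\in\Sigma$ have images $x\in X$ and $y\in Y$. Then $d=\trdeg_{\kappa(x)}\kappa(\sigma)$ and $e=\trdeg_{\kappa(y)}\kappa(\sigma)$ are finite, and
\[
\dep\cO_{X,x}-d=\dep\cO_{Y,y}-e.
\]
\end{theorem}
\begin{proof}
Put $q=\sup(\cQ\otimes\kappa(\sigma))$. We will show that $e$ and $q$ are finite and that
\begin{equation}\label{half}
\dep\cP_\sigma+q=\dep\cO_{Y,y}-e,
\end{equation}
where the depth of $\cP_\sigma$ is taken over the local ring $C_\sigma$ of $X\times Y$. The left side is unchanged when $X$ and $Y$ are exchanged, so this suffices.

Use Notation \ref{local} with $x\in V(\sq a)$ and $y\in V$, and let $z\in\spec B[\sq t]$ be the image of $\sigma$. Lemma \ref{perfect} (ii), applied to $\cP$ and to $\cQ$, gives two finite sets of points over $z$. Distinct primes of $H^0(C)$ have distinct preimages in $B[\sq t]$ once $\sq f$ is long enough. After lengthening $\sq f$, we may therefore assume that neither set contains a point other than $\sigma$. By the same lemma, $e=\trdeg_{\kappa(y)}\kappa(z)<\infty$.

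Let $(S,\mathfrak n)$ be the local ring of $B[\sq t]$ at $z$. Represent $P_z\ne0$ by a minimal complex $F$ of finite free $S$-modules, with lowest non-zero term in degree $l$. An element $c\in H^0(C)$ acts on $F$ by a chain map, whose reduction modulo $\mathfrak n$ is its action on $H^*(P\otimes\kappa(z))$. If $c(\sigma)\ne0$, this reduction is invertible, and so is the chain map. Hence $F\cong P_\sigma$. In the same way, each element of the maximal ideal of $H^0(C_\sigma)$ acts by a chain map with nilpotent reduction, so that a power of it has all its matrix entries in $\mathfrak n$.

We claim that the depth of $P_\sigma$ over $C_\sigma$ is
\begin{equation}\label{ab}
\dep P_\sigma=\dep S+l.
\end{equation}
Let $\sq c$ be a finite sequence in the maximal ideal of $H^0(C_\sigma)$, and choose such a power for each of its members. Let $\sq b$ be any finite sequence in $\mathfrak n$ containing the entries of these powers and of the differential of $F$. Truncating $K(\sq b;S)$ gives a finite filtration of $K(\sq b;F)$ with graded pieces
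\[
H^j(K(\sq b;S))\otimes_SF[-j].
\]
Since $\sq b$ kills $H^j(K(\sq b;S))$, the differential and the chosen powers vanish on these pieces. Thus $\inf K(\sq b;F)=\inf K(\sq b;S)+l$, and the members of $\sq c$ act nilpotently on the cohomology of $K(\sq b;F)$. Lemma \ref{depthfacts} (i) gives $\delta(\sq b,\sq c;P_\sigma)=\delta(\sq b;S)+l$. Taking suprema proves \eqref{ab}.

It remains to compute the terms of \eqref{ab}. By Lemma \ref{depthfacts},
\[
\dep P_\sigma=\dep\cP_\sigma-r,\qquad\dep S=\dep\cO_{Y,y}+N-e.
\]
By Lemma \ref{perfect} (i), $-l=\sup F^\vee=\sup Q_z+r+N$. The cohomology of $Q\otimes\kappa(z)$ is finite dimensional and supported at $\sigma$, so Nakayama's lemma gives
\[
\sup Q_z=\sup(Q\otimes_{B[\sq t]}\kappa(z))=\sup(Q\otimes_C\kappa(\sigma))=q.
\]
Hence $q$ is finite and $l=-q-r-N$. Substituting in \eqref{ab} yields \eqref{half}.
\end{proof}

The set $\Sigma$ need not be closed, as the diagonal of a non-separated scheme shows. Nevertheless, it satisfies the existence part of the valuative criterion.

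\begin{lemma}\label{valuative}
Let $K$ be a field and let $\spec K\to X\times Y$ have image in $\Sigma$. A valuation ring $R$ of $K$ has a center on $X$ if and only if it has a center on $Y$.
\end{lemma}
\begin{proof}
By symmetry, suppose we are given an extension $\spec R\to Y$. Let $E$ be the pull-back of $\cP$ to $X_R$. For perfect $G$ on $X_R$, the complex $\RG(X_R,G\otimes E)$ is the pull-back of $\Phi_\cP G$ along the section $\spec R\to Y_R$, so it is perfect over $R$.

The given $K$-point defines a point $\xi\in X_R$ with $\kappa(\xi)=K$ and $E\otimes\kappa(\xi)\neq0$. Suppose that its closure misses the closed fibre. This fibre then has a quasi-compact open neighborhood not containing $\xi$. Let $G$ be a perfect complex whose support is the complement. Since $G\otimes E\otimes_RK\ne0$, there is a perfect $G'$ such that $M=\RG(X_R,G'\otimes G\otimes E)$ satisfies $M\otimes_RK\neq0$. But $M$ is perfect with zero closed fibre, so $M=0$, a contradiction.

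Hence $\xi$ specializes to a point of the closed fibre. The image in $K$ of the local ring at this point dominates $R$, so it equals $R$. This gives the extension $\spec R\to X$.
\end{proof}

\section{Basic properties as schemes}
\subsection{Dimension}
\begin{theorem}\label{dimension}
For every partner $X$ of $\T$, we have $\dim_v\spec^\gfm\T=\dim_vX$. If $\dim X=\dim_vX$, then also $\dim\spec^\gfm\T=\dim X$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Remark \ref{valfacts} (iii). For the first, it suffices to prove $\dim_vY\le\dim_vX$ for each partner $Y$.

Let $R$ be a valuation ring of $\kappa(y)$ with a center on $Y$. Choose $\sigma\in\Sigma$ over $y$ by Lemma \ref{perfect} (iii), and let $x,d,e$ be as in Theorem \ref{depth}. Extend $R$ to a valuation ring $R'$ of $\kappa(\sigma)$ of dimension $\dim R+e$. By Lemma \ref{valuative}, $R'$ has a center on $X$. So does $R''=R'\cap\kappa(x)$, and
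\[
\dim R''\ge\dim R+e-d.
\]
If $d\le e$, we are done. Otherwise, Lemma \ref{depthfacts} (ii) and Theorem \ref{depth} give
\[
\dim\cO_{X,x}\ge\dep\cO_{X,x}\ge d-e.
\]
So there are a generization $x_0$ of $x$ and a valuation ring $R_0$ of $\kappa(x_0)$, of dimension at least $d-e$, dominating the image of $\cO_{X,x}$. Extend $R''$ to the residue field of $R_0$, and let $R_1\subset R_0$ be the preimage of this extension. Then $R_1$ is a valuation ring of $\kappa(x_0)$ with a center on $X$, and $\dim R_1\ge\dim R_0+\dim R''\ge\dim R$.
\end{proof}

\subsection{Smoothness}
We need two further known results. First, if $W$ is flat, separated and of finite presentation over a ring $R$, and $M\in\perf W$ has support proper over $R$, then $\RG(W,M)$ is perfect. This follows from \cite[Tag 08EV]{Sta} by noetherian approximation. Second, let $D$ be a commutative connective dg algebra over a noetherian local ring $S$, with $S\to H^0(D)$ surjective and $H^*(D)$ finite over $S$. J\o rgensen's inequality \cite{Jor10} says that every non-zero perfect $D$-module has cohomological amplitude at least that of $D$.

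\begin{theorem}\label{smooth}
If one partner $X$ of $\T$ is smooth and separated over $k$, then $\spec^\gfm\T$ is smooth over $k$.
\end{theorem}
\begin{proof}
Let $Y$ be a partner and let $V=\spec B\subset Y$ be an affine open. The kernels give equivalences $\D(X\times X)\simeq\D(X\times Y)\simeq\D(Y\times Y)$ under which $\Delta_*\cO_X$, $\cP$ and $\Delta_*\cO_Y$ correspond. The first is perfect, so all three are. The non-zero fibres of a perfect complex form a closed set, so the diagonal of $Y$ and $\Sigma$ are closed. By Lemma \ref{valuative}, the support of $\cP|_{X_B}$ is proper over $B$.

\emph{Step 1: $B$ is of finite presentation.} Write $B$ as a filtered colimit of finitely presented $k$-algebras $B_\alpha$. By \cite[3.20]{TT90} and \cite[8.10.5]{EGA}, for large $\alpha$ the complex $\cP|_{X_B}$ descends to a perfect complex $\cP_\alpha$ on $X_{B_\alpha}$ with support proper over $B_\alpha$. We get a functor
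\[
F_\alpha:\perf Y\to\perf B_\alpha,\qquad H\mapsto\RG(X_{B_\alpha},\Phi_\cP^{-1}(H)\otimes\cP_\alpha),
\]
whose base change to $B$ is restriction to $V$. Write $\perf_{Y\setminus V}Y=\langle E\rangle$. Increasing $\alpha$, we may assume $F_\alpha(E)=0$ and $F_\alpha(\cO_Y)\cong B_\alpha$. Then $F_\alpha$ induces a $k$-algebra homomorphism
\[
B=\End_{\perf Y/\langle E\rangle}(\cO_Y)\to B_\alpha
\]
whose composite with $B_\alpha\to B$ is the identity. So $B$ is a retract of $B_\alpha$, and is of finite presentation.

\emph{Step 2: the fibres.} Choose a closed immersion $V\subset\bA^m=\spec k[\sq s]$. As $Y$ is separated, the graph is closed in $Y\times\bA^m$, and its structure sheaf $G$ is perfect. The transform with kernel $\cP$ sends $G$ to the direct image of $\cP|_{X\times V}$ on $X\times\bA^m$. This complex is thus perfect, with support proper over $\bA^m$. Computing $B=\RHom(\cO,G)$ on $X\times\bA^m$, we find that $B$ is perfect over $k[\sq s]$.

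Let $\Omega$ be an algebraically closed field over $k$. The derived ring $B'=B\otimes_k\Omega$ has total cohomology finite over $\Omega[\sq s]$. Moreover, $B'$ is perfect over $B'\otimes_\Omega B'$. Specializing one factor to a closed point, we see that the residue field at that point is perfect over $B'$. By J\o rgensen's inequality, applied at every closed point, $B'$ is an ordinary ring. It is regular by the Auslander-Buchsbaum-Serre theorem. Hence $V\to\spec k$ has smooth fibres, and $\Tor_1^k(B,\kappa(\mathfrak p))=0$ for all $\mathfrak p\in\spec k$.

\emph{Step 3: smoothness.} Let $v\in V$ lie over $\mathfrak p$. Choose elements of the ideal of $V$ which cut out the fibre near $v$ and have independent differentials at $v$. They define a quotient $B''$ of $k[\sq s]$ which is smooth at $v$. The kernel $J$ of $B''\to B$ is finitely generated by Step 1, and $J_v=\mathfrak pJ_v$ by the vanishing of $\Tor_1$. So $J$ vanishes near $v$, and $B$ is smooth at $v$.
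\end{proof}

\subsection{Quasi-compactness}
The next proof uses an observation of Hirano and Ouchi \cite{HO22}: a thick subcategory preserved by an ample line bundle is a $\otimes$-ideal.

\begin{theorem}\label{noeth}
Let $X\subset\spec^\gfm\T$ be a copy with an ample line bundle $L$, and let $\tau$ be the autoequivalence of $\T$ given by $-\otimes L$. If an open subscheme $O\supset X$ is noetherian and $\tau(O)=O$, then $O=X$.
\end{theorem}
\begin{proof}
Otherwise, $\tau$ permutes the finitely many generic points of $O\setminus X$, so one of them, say $\cI$, is fixed by $\tau^m$ for some $m>0$. The bundles $L^{mi}$ with $i\in\mathbb Z$ generate $\perf X$ as a thick subcategory. Hence $\cI$ is a $\otimes$-ideal of $\perf X$. It is quasi-prime, so $\cI\in X$ by Lemma \ref{open}, a contradiction.
\end{proof}

Following \cite{Ito23}, let $X_\otimes$ denote the union of all copies of $X$.

\begin{corollary}\label{ft}
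In the setting of Theorem \ref{ito}, the scheme $\spec^{\mathsf{FM}}\T$, or any of its connected components, is of finite type if and only if it consists of a single copy of a partner. Moreover, $X_\otimes$ is quasi-compact if and only if every autoequivalence of $\perf X$ is a composite of a shift, an automorphism of $X$ and a twist by a line bundle.
\end{corollary}
\begin{proof}
Theorem \ref{noeth} applies to each of these open subschemes and any copy inside it. It remains to interpret the equality $X_\otimes=X$. It holds if all autoequivalences are of the stated form. Conversely, if it holds, every autoequivalence permutes the $\cS_X(x)$ for closed points $x$. It then sends skyscraper sheaves to shifted skyscraper sheaves \cite[Lemmas 3.2, 3.3]{HO22}, and has the stated form by \cite[Corollaries 5.23, 6.14]{Huy06}.
\end{proof}

\begin{remark}
The conjecture closing \cite[\S4]{Ito23} predicts that $X_\otimes$ is separated and quasi-compact exactly when $\omega_X$ or $\omega_X^{-1}$ is ample. The examples with $\otimes$-ample canonical bundle in \cite{Ito25} show that ampleness is not necessary. Corollary \ref{ft} supplies the correct condition, and shows that separatedness follows from quasi-compactness.
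\end{remark}

\section{Partners of different Krull dimensions}
We now show that the valuative dimension cannot be replaced by the Krull dimension in Theorem \ref{dimension}. The example is the base change of the Atiyah flop to a ring of the classical $D+M$ type (cf.\ \cite{Gil72}). The base contains a line whose strict transform meets the exceptional curve at its generic point on one side of the flop, and at a closed point on the other.

\begin{construction}
Let $k=\mathbb C$, $K=k(u)$ and $\Omega=k(u,v)$. Put $R=k[a,b,c,d]$, $R'=\Omega[a,b,c,d]$ and $\phi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The two small resolutions of the cone $\det\phi=0$ are
\[
X_0=\{\phi w=0\}\subset\bP^1_R,\qquad Y_0=\{\phi^{\mathsf t}w=0\}\subset\bP^1_R.
\]
Consider the lines $\ell:\lambda\mapsto(\lambda,u\lambda,0,0)$ and $m:\lambda\mapsto(\lambda,0,0,\lambda)$ in $\spec R'$, and the $R$-algebra
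\[
S=\{f\in R'\mid f|_\ell\in K[\lambda],\ f|_m\in k[\lambda]\}.
\]
Let $X,Y\subset\bP^1_S$ be the ordinary base changes of $X_0,Y_0$ to $S$.
\end{construction}

\begin{theorem}\label{example}
We have $\perf X\simeq\perf Y$, $\dim X=5$ and $\dim Y=4$. In particular, $\dim\spec^\gfm\perf Y>\dim Y$.
\end{theorem}
\begin{proof}
Pull-back and push-forward through the common blow-up give an $R$-linear equivalence $\D(X_0)\simeq\D(Y_0)$ \cite[Theorem 3.6]{BO95}. It induces an equivalence between the derived base changes to $S$. So we must show $\Tor_i^R(\cO,S)=0$ for $i>0$, where $\cO$ is $\cO_{X_0}$ or $\cO_{Y_0}$.

The Koszul complex of the two equations is an $R$-flat resolution of $\cO$. Hence $\Tor^R_i(\cO,-)=0$ for $i>2$, and $\Tor_2^R(\cO,-)$ is left exact. The latter vanishes on the $R$-modules $K[\lambda]$ and $k[\lambda]$ given by $\ell$ and $m$, because these are domains over which $\phi\ne0$. Now $R'/S$ embeds in $\Omega[\lambda]/K[\lambda]\oplus\Omega[\lambda]/k[\lambda]$, a direct sum of copies of these two modules. Since $R'$ is flat over $R$, we get $\Tor_i^R(\cO,S)=\Tor^R_{i+1}(\cO,R'/S)=0$ for $i>0$. This proves the equivalence.

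The ideal $I\subset R'$ of $\ell\cup m$ is contained in $S$. So $\spec R'\to\spec S$ is an isomorphism away from $V(I)$, and
\[
S/I=\{(g,h)\in K[\lambda]\times k[\lambda]\mid g(0)=h(0)\}.
\]
Thus $V(I)$ is the union of $\spec k[\lambda]$ and $\spec D$, where $D=k+\lambda K[\lambda]$, and they meet in a $k$-point $o$. We have $\dim D=1$ and $\spec D\setminus\{o\}=\spec K[\lambda^{\pm1}]$. The parts of $X$ and $Y$ over $V(I)$ are as follows.
\begin{itemize}
\item Over $\spec k[\lambda]\setminus\{o\}$, both are empty.
\item Over $o$, both are $\bP^1_k$.
\item Over $\spec D\setminus\{o\}$, they are the sections $w=[-u:1]$ and $w=[0:1]$, respectively.
\end{itemize}

The part $Y'$ of $Y$ over $V(I)$ is therefore the union of the closed subsets $\bP^1_k$ and $\spec D\times\{[0:1]\}$, so $\dim Y'=1$. Its complement $Y^\circ$ is a threefold over $\Omega$. A closed point of $Y^\circ$ lies over a maximal ideal of $R'$ containing $1-i$ for some $i\in I$. As $1-i\in S$, such a point has no specialization in $Y'$. Consequently, a chain of specializations in $Y$ either stays in $Y^\circ$, or has at most three points in $Y^\circ$ and two in $Y'$. Hence $\dim Y\le4$.

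Let $p_3$ be the closed point of the threefold $(X_0)_\Omega$ over the point $\lambda=v$ of $\ell$. Its image $\xi\in X$ lies over the generic point of $\spec D$. Choose a chain $p_0\leadsto p_1\leadsto p_2\leadsto p_3$ of distinct points with $p_2$ not over $\ell\cup m$. Its image in $X$ is a chain of length three ending at $\xi$. The morphism $\spec K[\lambda]\to X$ with $w=[-u:1]$ sends the generic point to $\xi$. It sends $\lambda=0$ to the generic point of $\bP^1_k$, because $u$ is transcendental over $k$. So the chain extends by two steps, and $\dim X\ge5$. The same construction in $Y$ extends by one step, and $\dim Y=4$. Finally, all residue fields of $X$ have transcendence degree at most $5$ over $k$, so $\dim X\le\dim_vX\le5$.
\end{proof}

\section{Comparison with Serre-geometric loci}
In this section $k=\mathbb C$. Recall from \cite{Mat21} that a thick subcategory belongs to $\spc_\vartriangle\T$ if there is a smallest thick subcategory strictly containing it.

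\begin{definition}[\cite{Ito23}]\label{sgdef}
A tensor triangulated structure on $\T$ is \textbf{Serre-geometric} if its prime $\otimes$-ideals belong to $\spc_\vartriangle\T$ and the Serre functor is the tensor product with an invertible object. The union of the tt-spectra of all such structures is $\spc^{\mathsf{SG}}\T$.
\end{definition}

We obtain such a structure from a flop which is not a scheme. Parts (i) and (ii) of Theorem \ref{facts} remain valid for qcqs algebraic spaces \cite{Hal16,HR17}.

\begin{construction}
Let $X\subset\bP^2\times\bP^2$ be a general hypersurface of bidegree $(3,3)$, and let $f:X\to\bP^2$ be the first projection. The canonical bundle is trivial and the fibres of $f$ are plane cubics. Reducible cubics form a closed subset of codimension two in $\bP^9$, so some fibre contains a line $C$.

The lines in fibres of $\bP^2\times\bP^2\to\bP^2$ form a smooth four-dimensional family, and containing one of them imposes four linear conditions on $X$. Generic smoothness, applied to the incidence variety, gives $H^0(N_{C/X})=0$. Since $\deg N_{C/X}=-2$, we get $N_{C/X}\cong\cO(-1)^{\oplus2}$.

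By \cite{Art70}, $C$ can be contracted to a node of an algebraic space $\overline X$, and flopped to a curve $C^+$ in a smooth proper algebraic space $Y\to\overline X$. The map $f$ factors through $\overline X$ and induces $g:Y\to\bP^2$. The fibres of $g$ are curves, so $g$ is flat. The flop functor of \cite{BO95} gives $\perf Y\simeq\perf X$. Indeed, its unit and counit can be tested \'etale locally on $\overline X$, where we have the Atiyah flop. We use it to identify both categories with $\T$. Over $X\setminus C=Y\setminus C^+$ it is the identity.
\end{construction}

\begin{theorem}\label{sg}
The tensor product of $Y$ is Serre-geometric, but $\cS_Y(y)\notin\spc^\gfm\T$ for every $y\in C^+$. In particular, $\spc^{\mathsf{pFM}}\T\ne\spc^{\mathsf{SG}}\T$.
\end{theorem}
\begin{proof}
The Serre functor is $-\otimes\cO_Y[3]$. For $y\notin C^+$, we have $\cS_Y(y)=\cS_X(y)\in\spc_\vartriangle\T$. Let $y\in C^+$, and let $\cI\supsetneq\cS_Y(y)$ be thick. For the first assertion, it suffices to show that $\cI$ contains the structure sheaf of $\overline{\{y\}}$.

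Take an affine plane in $\bP^2$ with origin $g(y)$. Remove from its preimage a closed point other than $y$ on each component of the fibre over $g(y)$, and call the result $Y'$. Then $\cI$ is the preimage of a thick subcategory $\cI'\subset\perf Y'$, which contains some $E$ not vanishing at $y$. The fibre $F\subset Y'$ over $g(y)$ is an affine curve, and $\cO_F$ is the Koszul complex of two functions on $Y'$. So $E\otimes\cO_F\in\cI'$.

If $M\in\D(Y')$ is supported on $F$ and $\RHom(\cO_F,M)=0$, then $M\otimes\cO_F=0$ because $F$ is affine, and hence $M=0$. Therefore $\langle\cO_F\rangle=\perf_FY'$. It follows that $\cI'$ contains $E\otimes\perf_FY'$, and so the thick $\otimes$-ideal generated by $E\otimes\cO_F$. This ideal contains all perfect complexes supported on the closure of $y$, as required.

For the second assertion, recall that $\operatorname{Pic}X$ is generated by the two hyperplane classes, by the Lefschetz theorem. A prime divisor $H\subset X$ dominating $\bP^2$ has degree $3(H\cdot C)$ on a general fibre of $f$, so $H\cdot C>0$. Its strict transform in $Y$ has negative degree on $C^+$, and hence contains $C^+$. Consequently, every object of $\cS_Y(y)$ vanishes on the generic fibre $\Gamma$ of $g$.

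Let $\cI_1$ consist of the complexes vanishing at the generic point of $Y$, and let $\cI_2$ consist of those whose restriction to $\Gamma$ lies in $\langle\cO_\Gamma\rangle$. Both contain $\cS_Y(y)$. The subcategory $\cI_1$ is maximal among proper thick subcategories. The subcategory $\cI_2$ is proper, since on the genus one curve $\Gamma$ the objects of $\langle\cO_\Gamma\rangle$ have semistable cohomology sheaves of degree zero. As $\cO_Y\in\cI_2\setminus\cI_1$, the two together generate $\T$.

Suppose that $\cS_Y(y)$ is a point $w$ of a copy $W$ of some partner. By Theorem \ref{smooth}, $\cO_{W,w}$ is a domain; let $w_0$ be its generic point. By the proof of Lemma \ref{open}, a proper thick subcategory containing $\cS_W(w)$ is a $\otimes$-ideal of $\perf W$. It lies in $\cS_W(w')$ for a generization $w'$ of $w$, hence in $\cS_W(w_0)$. So $\cI_1$ and $\cI_2$ cannot generate $\T$, a contradiction.
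\end{proof}

\end{document}
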